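\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{condition}{Condition C}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A short proof of consistency and asymptotic normality\\ in directed random graph models with a bi-degree sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yan, Leng and Zhu established uniform consistency and asymptotic normality of the maximum likelihood estimate in directed exponential random graph models whose sufficient statistics are the in- and out-degrees. We give one short argument that yields both properties for binary, continuous and discrete weights. The centered degrees, divided by their variances, nearly solve the likelihood equations, and Brouwer's theorem supplies an exact solution close by. The argument needs no approximation of the inverse Fisher information, no iteration and no leave-one-out construction. It also weakens the growth conditions in all three cases, and it restores a scale factor missing from the published error bound for continuous weights.
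\end{abstract}

\section{Introduction}

In many directed networks, vertices differ widely in how many ties they send and how many they receive. The basic statistical description of this heterogeneity gives every vertex two parameters, one for each role \cite{HL}. Usually a single network is observed, so the dimension of the parameter grows with the data, and classical likelihood theory does not apply.

For undirected graphs, uniform consistency of the maximum likelihood estimate (MLE) was obtained in \cite{CDS} and asymptotic normality in \cite{YX}, while \cite{HW} treated weighted edges. The directed case is due to Yan, Leng and Zhu \cite{YLZ}. Following the approach of Simons and Yao \cite{SY} to paired comparisons, they approximate the inverse of the Fisher information matrix entry by entry. They then prove a convergence theorem for Newton's method to obtain consistency, and they estimate two further remainders to obtain normality. These last steps are carried out for each of three edge distributions. Later developments include bipartite networks \cite{FJYZ,WWY} and sparse designs \cite{Peng}.

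In this paper, we derive Theorems 1--6 of \cite{YLZ} from a single expansion of the MLE. We write down an explicit approximate solution of the likelihood equations and correct it by one application of Brouwer's theorem. Existence, the uniform error bound and the linear representation behind the central limit theorem are thereby obtained together. Only two elementary lemmas are needed, one on a linear system and one on a moment generating function. Our theorems are numbered as in \cite{YLZ}, and each has weaker hypotheses than its counterpart. One published conclusion needs a correction: the error bound for continuous weights ignores the unit in which the weights are measured. We prove that bound in the whole range in which it is valid, and show that it fails outside that range (Remark~\ref{rem:cont}).

We now specify the model. The graph has vertices $1,\dots,n$ and no loops. Its edge weights $a_{i,j}$, $i\ne j$, are independent, with densities
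\begin{equation}\label{eq:model}
\exp\{(\alpha_i+\beta_j)a-\psi(\alpha_i+\beta_j)\},\qquad \psi(t)=\log\int_\Omega e^{ta}\,\nu(da),
\end{equation}
with respect to a measure $\nu$ on $\Omega\subset\R$. The cases of interest are counting measure on $\{0,1\}$, Lebesgue measure on $[0,\infty)$ and counting measure on $\{0,1,2,\dots\}$. In each case $\psi$ is finite and smooth on an open interval, $\psi'$ is the mean and $\psi''>0$ is the variance. The out-degrees $d_i=\sum_{j\ne i}a_{i,j}$ and in-degrees $b_j=\sum_{i\ne j}a_{i,j}$ are sufficient statistics. The parameters are identified by $\beta_n=0$.

Section~\ref{sec:main} states two general propositions, specializes them to the three kinds of weights, and relates the method to earlier work. Section~\ref{sec:disc} contains a short discussion. The propositions are proved in the Appendix.

\section{Main results}\label{sec:main}

\subsection{Notation and preparations}

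Write $\theta=(\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_n)^\top$ and $g=(d_1,\dots,d_n,b_1,\dots,b_n)^\top$. The true parameter is $\theta^*$ and the MLE is $\hat\theta$; both have last coordinate zero. An \emph{array} is indexed by the pairs $(i,j)$ with $i\neq j$, and functions act on arrays entrywise. For $x\in\R^{2n}$, define the array $Bx$ by
\[
(Bx)_{i,j}=x_i+x_{n+j}.
\]
The transpose $B^\top$ sends an array to its $n$ row sums followed by its $n$ column sums. Thus $g=B^\top(a_{i,j})$, and the likelihood equations are
\begin{equation}\label{eq:lik}
B^\top\psi'(B\theta)=g.
\end{equation}
Let $\epsilon=(1,\dots,1,-1,\dots,-1)^\top$, with $n$ entries of each sign, so that $B\epsilon=0$. Put
\[
\eta=B\theta^*,\qquad w_{i,j}=\psi''(\eta_{i,j}),\qquad v_u=\Var(g_u),\qquad
z_u=\frac{g_u-\E g_u}{v_u}\quad(1\le u\le 2n).
\]
The matrix $S$ of \cite{YLZ} has entries
\[
s_{u,u'}=\frac{1_{\{u=u'\}}}{v_u}+\frac{\epsilon_u\epsilon_{u'}}{v_{2n}},\qquad 1\le u,u'\le 2n-1.
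\]
We call $\hat\theta$ \emph{asymptotically normal with covariance $S$} if, for every fixed $k$ and all $k$-element sets $J=J_n\subset\{1,\dots,2n-1\}$,
\[
S_J^{-1/2}(\hat\theta-\theta^*)_J\ \stackrel{d}{\longrightarrow}\ N(0,I_k),
\]
where $S_J$ is the principal submatrix indexed by $J$. The statements in \cite{YLZ} concern $J=\{1,\dots,k\}$.

The edge distribution enters only through the following condition.

\begin{condition}
The numbers $\rho>0$ and $0<m\le M\le1$, which may depend on $n$, are such that for all $i\ne j$, the function $\psi$ is finite on $[\eta_{i,j}-\rho,\eta_{i,j}+\rho]$, and
\[
|\psi'''|\le\psi''/\rho\ \text{ on this interval},\qquad m\le\rho^2w_{i,j}\le M.
\]
\end{condition}

Under this condition, we set
\[
\delta_n=\frac{M\log n}{nm^2}.
\]
The letter $C$ stands for an absolute constant whose value may change between occurrences.

\begin{proposition}\label{pro:exp}
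Assume Condition C and $\delta_n\to0$. For all large $n$, with probability at least $1-8/n$, the MLE exists, is unique, and satisfies
\begin{equation}\label{eq:exp}
\norm{\hat\theta-\theta^*-(z+z_{2n}\epsilon)}_\infty\le C\rho\,\delta_n
\end{equation}
and
\begin{equation}\label{eq:rate}
\norm{\hat\theta-\theta^*}_\infty\le C\rho\Big\{\Big(\frac{\log n}{nm}\Big)^{1/2}+\delta_n\Big\}\le 2C\rho\,\delta_n^{1/2}.
\end{equation}
\end{proposition}

\begin{proposition}\label{pro:clt}
Assume Condition C and $nM\delta_n^2\to0$. Then $\hat\theta$ is asymptotically normal with covariance $S$.
\end{proposition}

In each of the next three subsections, we exhibit $\rho$, $m$ and $M$. The theorems then follow by substituting these values into the two propositions.

\subsection{Binary weights}

Here $\psi(t)=\log(1+e^t)$, so
\[
\psi''(t)=\frac1{4\cosh^2(t/2)}\in\Big[\frac{e^{-|t|}}4,\ \frac14\Big],\qquad
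\frac{|\psi'''(t)|}{\psi''(t)}=|\tanh(t/2)|\le1.
\]
Condition C holds with $\rho=M=1$ and $m=e^{-2\norm{\theta^*}_\infty}/4$, which gives $\delta_n=16e^{4\norm{\theta^*}_\infty}(\log n)/n$.

\begin{theorem}\label{thm:1}
Let $\norm{\theta^*}_\infty\le\tau\log n$ for a constant $\tau<1/4$. With probability tending to one, the MLE exists and is unique, and
\[
\norm{\hat\theta-\theta^*}_\infty=O_p\Big(e^{2\norm{\theta^*}_\infty}\sqrt{\frac{\log n}{n}}\Big)=o_p(1).
\]
\end{theorem}

\begin{theorem}\label{thm:2}
If $\norm{\theta^*}_\infty\le\tau\log n$ for a constant $\tau<1/8$, then $\hat\theta$ is asymptotically normal with covariance $S$.
\end{theorem}

\begin{remark}
The corresponding ranges in \cite{YLZ} are $\tau<1/24$ and $\tau<1/44$, and the error bound there contains $e^{8\norm{\theta^*}_\infty}$. Sparse graphs are also covered by the propositions. If all edge variances are of the same order $p_n$, we may take $m$ and $M$ of that order. Consistency then holds when $np_n/\log n\to\infty$, and normality when $np_n/(\log n)^2\to\infty$.
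\end{remark}

\subsection{Continuous weights}

Here $\psi(t)=-\log(-t)$ for $t<0$. Suppose that
\begin{equation}\label{eq:qQ}
0<q_n\le-(\alpha_i^*+\beta_j^*)\le Q_n\qquad(i\ne j),
\end{equation}
and write $\kappa_n=Q_n/q_n$. (In \cite{YLZ} the results are phrased for $-\theta$, which affects neither norms nor covariances.) We have $\psi''(t)=t^{-2}$ and $|\psi'''(t)|/\psi''(t)=2/|t|$. Within distance $q_n/3$ of $\eta_{i,j}$, we have $|t|\ge2q_n/3$, so this ratio is at most $3/q_n$. Condition C therefore holds with $\rho=q_n/3$, $m=1/(9\kappa_n^2)$ and $M=1$, which gives $\delta_n=81\kappa_n^4(\log n)/n$.

\begin{theorem}\label{thm:3}
Assume \eqref{eq:qQ} and $\kappa_n=o\{(n/\log n)^{1/4}\}$. With probability tending to one, the MLE exists and is unique, and
\[
\norm{\hat\theta-\theta^*}_\infty=O_p\Big(Q_n\sqrt{\frac{\log n}{n}}+Q_n\kappa_n^3\,\frac{\log n}{n}\Big).
\]
The first term dominates when $\kappa_n=O\{(n/\log n)^{1/6}\}$.
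\end{theorem}

\begin{theorem}\label{thm:4}
If \eqref{eq:qQ} holds and $\kappa_n=o\{n^{1/8}/(\log n)^{1/4}\}$, then $\hat\theta$ is asymptotically normal with covariance $S$.
\end{theorem}

\begin{remark}\label{rem:cont}
Theorem 4 of \cite{YLZ} requires $\kappa_n=o\{n^{1/50}/(\log n)^{1/25}\}$. Theorem 3 of \cite{YLZ} assumes $\kappa_n=o\{(n/\log n)^{1/18}\}$ and asserts the bound $O_p\{\kappa_n^9(\log n/n)^{1/2}\}=o_p(1)$. Our Theorem~\ref{thm:3} implies this bound whenever $Q_n=O(\kappa_n^9)$, and in particular whenever $q_n$ is bounded.

The proviso $Q_n=O(\kappa_n^9)$ is necessary. Take $\alpha_i^*=-Q_n$ and $\beta_j^*=0$, which satisfies \eqref{eq:qQ} for any $q_n\le Q_n$. Proposition~\ref{pro:exp}, with $\rho=Q_n/3$ and $m=M=1/9$, gives
\[
\hat\alpha_i-\alpha_i^*=z_i+z_{2n}+O_p\{Q_n(\log n)/n\}
\]
uniformly in $i$, and $z_{2n}=O_p(Q_nn^{-1/2})$. The variables $z_i/Q_n$, $i\le n$, are independent centered averages of $n-1$ standard exponentials. By the Berry--Esseen theorem, for large $n$ each exceeds $\frac12\{\log n/(n-1)\}^{1/2}$ with probability at least $n^{-1/4}$. With probability tending to one, at least one of them does. The error is thus of exact order $Q_n(\log n/n)^{1/2}$. For example, it diverges when $q_n=Q_n=n$, although $\kappa_n=1$.
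\end{remark}

\subsection{Discrete weights}

Here $\psi(t)=-\log(1-e^t)$ for $t<0$, and we again assume \eqref{eq:qQ}. We have
\[
\psi''(t)=\frac1{4\sinh^2(t/2)}\in[e^{-|t|},\ t^{-2}],\qquad
\frac{|\psi'''(t)|}{\psi''(t)}=\coth(|t|/2)\le1+\frac2{|t|}.
\]
Take $\rho=(1+3/q_n)^{-1}\le q_n/3$. Within distance $\rho$ of $\eta_{i,j}$, the last ratio is at most $1+3/q_n=1/\rho$. Condition C therefore holds with $m=\rho^2e^{-Q_n}$ and $M=1$, which gives $\delta_n=(1+3/q_n)^4e^{2Q_n}(\log n)/n$.

\begin{theorem}\label{thm:5}
Assume \eqref{eq:qQ} and $(1+q_n^{-2})e^{Q_n}=o\{(n/\log n)^{1/2}\}$. With probability tending to one, the MLE exists and is unique, and
\[
\norm{\hat\theta-\theta^*}_\infty=O_p\Big((1+q_n^{-1})e^{Q_n}\sqrt{\frac{\log n}{n}}\Big)=o_p(1).
\]
\end{theorem}

\begin{theorem}\label{thm:6}
If \eqref{eq:qQ} holds and $(1+q_n^{-4})e^{2Q_n}=o(n^{1/2}/\log n)$, then $\hat\theta$ is asymptotically normal with covariance $S$.
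\end{theorem}

\begin{remark}
In \cite{YLZ}, the factors in the consistency condition, the error bound and the normality condition are $(1+q_n^{-11})e^{6Q_n}$, $(1+q_n^{-5})e^{3Q_n}$ and $(1+q_n^{-15})e^{9Q_n}$. Since $1+q^{-a}\le2(1+q^{-b})$ for $0\le a\le b$, Theorems~\ref{thm:5} and~\ref{thm:6} contain the results given there.
\end{remark}

\emph{Comparison to earlier proofs.}
The ingredients of our argument have precedents. Hillar and Wibisono \cite{HW} prove consistency for undirected weighted graphs by combining the mean value theorem with an $\ell_\infty$ bound on an inverse matrix. That bound, from \cite{HLW}, is stated for matrices whose off-diagonal entries are all positive, which is not the case here. Our Lemma~\ref{lem:lin} is a bipartite analogue with a crude constant; see \cite{IIM} for related bounds on weighted Laplacians. The inequality on $\psi'''$ in Condition C is a local form of Bach's generalized self-concordance \cite{Bach}. Brouwer's theorem was applied to likelihood equations in \cite{AS}, and freezing the coefficients to define the fixed point map is a standard device for quasilinear elliptic equations \cite[Chapter 11]{GT}.

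The binary model is a Bradley--Terry model on a bipartite graph, and the closest recent work belongs to that literature. Gao, Shen and Zhang \cite{GSZ} obtain an expansion with a diagonal leading term, like \eqref{eq:exp}, by a leave-one-out analysis. Yang and Ma \cite{YM} obtain uniform consistency on general comparison graphs by repeatedly contracting level sets. Han, Luo and Xu \cite{HLX} obtain both consistency and normality, for bounded parameters, by perturbing around the point reached in one preconditioned gradient step from the truth. We share with them the idea of working around a one-step point. Their proof uses a surrogate likelihood, a localization argument and a level-set estimate for voltages in an electrical network. These three papers allow comparison graphs that we do not consider. For model \eqref{eq:model}, none of this machinery is needed. A diagonal step is accurate enough, and Lemma~\ref{lem:lin} is uniform over all weights above a given level, so it applies directly to the exact secant form of the likelihood equations.

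\section{Summary and discussion}\label{sec:disc}

We have reduced the asymptotic theory of model \eqref{eq:model} to the expansion \eqref{eq:exp}. To treat another edge distribution, one only has to check Condition C. Consider weights in $\{0,1,\dots,K\}$ with $K$ fixed, a case discussed without proof in \cite{YLZ}. As $\psi'''$ is the third central moment, $|\psi'''|\le K\psi''$. The variance is at least the product of the two largest point masses, so $e^{-|t|}/(K+1)^2\le\psi''(t)\le K^2$. Taking $\rho=1/K$ shows that Theorems~\ref{thm:1} and~\ref{thm:2} hold unchanged.

We do not claim that our growth conditions are optimal, since they involve only the extreme edge variances. The proof also relies on the additive form $\alpha_i+\beta_j$ and on the independence of $a_{i,j}$ and $a_{j,i}$. It does not cover the reciprocity parameter of \cite{HL}.

\appendix
\section*{Appendix: Proofs of theorems}
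\setcounter{section}{1}
\setcounter{equation}{0}

It remains to prove Propositions~\ref{pro:exp} and~\ref{pro:clt}. Apart from the Cram\'er--Wold device, we quote two classical facts. A continuous map of a nonempty compact convex subset of Euclidean space into itself has a fixed point (Brouwer). If $\E e^{\lambda X_n}\to e^{\lambda^2/2}$ for every real $\lambda$, then $X_n\to N(0,1)$ in distribution \cite{Curtiss}.

\subsection{Preliminaries}

Replacing $a_{i,j}$ by $\rho a_{i,j}$ and $\theta$ by $\theta/\rho$ gives a model of the same form, with $\psi(\rho t)$ in place of $\psi(t)$. This divides $z$ and $\hat\theta-\theta^*$ by $\rho$, and $S$ by $\rho^2$. We may therefore assume $\rho=1$. Condition C then says that $m\le w_{i,j}\le M\le 1$ and that $|(\log\psi'')'|\le1$ within distance one of $\eta_{i,j}$. Hence
\begin{equation}\label{eq:sc}
e^{-|t|}w_{i,j}\le\psi''(\eta_{i,j}+t)\le e^{|t|}w_{i,j}\qquad(|t|\le1).
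\end{equation}
Throughout, $n\ge4$ and $N=n-1$.

\subsubsection{A linear system}

Let $H=\{x\in\R^{2n}:\epsilon^\top x=0\}$. This subspace contains the range of $B^\top$. For an array $\omega$, define $L_\omega=B^\top\operatorname{diag}(\omega)B$, that is,
\[
(L_\omega x)_i=\sum_{j\ne i}\omega_{i,j}(x_i+x_{n+j}),\qquad
(L_\omega x)_{n+j}=\sum_{i\ne j}\omega_{i,j}(x_i+x_{n+j}).
\]

\begin{lemma}\label{lem:lin}
If $\omega_{i,j}\ge\mu>0$ for all $i\ne j$, then $L_\omega$ is a bijection of $H$, and
\[
\norm{x}_\infty\le\frac{5}{N\mu}\norm{L_\omega x}_\infty\qquad(x\in H).
\]
\end{lemma}

\begin{proof}
Let $x\in H$ and $R=\norm{L_\omega x}_\infty$. Since the two halves of $x$ have the same sum,
\begin{equation}\label{eq:energy}
\norm{Bx}_2^2=n\norm{x}_2^2+2\Big(\sum_{i=1}^nx_i\Big)^2-\sum_{i=1}^n(x_i+x_{n+i})^2\ge(n-2)\norm{x}_2^2\ge\tfrac14\norm{x}_1^2.
\end{equation}
Thus $\mu\norm{x}_1^2/4\le x^\top L_\omega x\le R\norm{x}_1$, and so $\norm{x}_1\le4R/\mu$.

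After changing the sign of $x$ and exchanging rows with columns if necessary, we may suppose that $x_i=\norm{x}_\infty$ for some $i\le n$. Every $x_i+x_{n+j}$ is then nonnegative, so
\[
R\ge(L_\omega x)_i\ge\mu\sum_{j\ne i}(x_i+x_{n+j})\ge\mu(N\norm{x}_\infty-\norm{x}_1)\ge N\mu\norm{x}_\infty-4R.
\]
This is the stated bound. It shows that $L_\omega:H\to H$ is injective, hence bijective.
\end{proof}

\subsubsection{Linear statistics}

\begin{lemma}\label{lem:mgf}
Let $X=\sum_{i\ne j}c_{i,j}(a_{i,j}-\E a_{i,j})$, with variance $\sigma^2$ and with all $|c_{i,j}|\le\gamma$. If $|\lambda|\gamma\le1$, then
\begin{equation}\label{eq:mgf}
e^{-|\lambda|\gamma}\,\frac{\lambda^2\sigma^2}2\le\log\E e^{\lambda X}\le e^{|\lambda|\gamma}\,\frac{\lambda^2\sigma^2}2.
\end{equation}
Moreover, if $s>0$ and $s\ge\max(\sigma,\gamma\sqrt{\log n})$, then $\P(|X|>4s\sqrt{\log n})\le2/n^2$.
\end{lemma}

\begin{proof}
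By independence,
\[
\log\E e^{\lambda X}=\sum_{i\ne j}\{\psi(\eta_{i,j}+\lambda c_{i,j})-\psi(\eta_{i,j})-\lambda c_{i,j}\psi'(\eta_{i,j})\}.
\]
Taylor's formula and \eqref{eq:sc} give \eqref{eq:mgf}. Markov's inequality with $\lambda=\pm\sqrt{\log n}/s$ then bounds each tail by $n^{e/2-4}\le n^{-2}$.
\end{proof}

\subsection{Proofs of Propositions \ref{pro:exp} and \ref{pro:clt}}

\subsubsection{Proof of Proposition \ref{pro:exp}}

Since $(\log n)/(nm)\le\delta_n\to0$, we may assume $Nm\ge\log n$.

\emph{Step 1: $\theta^*+z$ nearly solves the likelihood equations.} By the definition of $z$,
\[
L_wz=g-\E g+y,\qquad\text{where}\quad y_i=\sum_{j\ne i}w_{i,j}z_{n+j},\quad y_{n+j}=\sum_{i\ne j}w_{i,j}z_i.
\]
As $v_u\ge Nm$, each $z_u$ is a linear statistic with $\gamma=1/(Nm)$ and $\sigma^2\le1/(Nm)$. Each $y_u$ is a sum of $N$ independent terms, because different rows, or different columns, share no edge. It is thus a linear statistic with $\gamma=M/(Nm)$ and $\sigma^2\le M^2/m$. Apply Lemma~\ref{lem:mgf} to these $4n$ statistics, with $s=(Nm)^{-1/2}$ and $s=Mm^{-1/2}$ respectively. With probability at least $1-8/n$,
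\begin{equation}\label{eq:event}
\norm{z}_\infty\le4\Big(\frac{\log n}{Nm}\Big)^{1/2},\qquad
\norm{y}_\infty\le4M\Big(\frac{\log n}{m}\Big)^{1/2}\le\frac{4M\log n}{m}.
\end{equation}
We work on this event, with $n$ so large that \eqref{eq:event} gives $\norm{z}_\infty\le1/4$.

Let $r=g-B^\top\psi'(\eta+Bz)\in H$ be the residual of \eqref{eq:lik} at $\theta^*+z$. Within distance one of $\eta_{i,j}$ we have $|\psi'''|\le\psi''\le eM$. Taylor's formula therefore gives
\[
B^\top\psi'(\eta+Bz)=\E g+L_wz+h=g+y+h,\qquad
\norm{h}_\infty\le N\cdot\frac{eM}{2}(2\norm{z}_\infty)^2.
\]
Hence $r=-y-h$, and \eqref{eq:event} yields
\begin{equation}\label{eq:res}
\norm{r}_\infty\le(4+32e)\frac{M\log n}{m}.
\end{equation}

\emph{Step 2: an exact solution lies nearby.} Let $D=\{x\in H:\norm{x}_\infty\le1/4\}$. For $x\in D$, define the array of secant slopes
\[
\omega(x)=\int_0^1\psi''(\eta+Bz+tBx)\,dt.
\]
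Its entries depend continuously on $x$, and by \eqref{eq:sc} they are at least $m/e$. By Lemma~\ref{lem:lin}, the equation $L_{\omega(x)}T(x)=r$ defines a continuous map $T:D\to H$, and \eqref{eq:res} gives
\[
\norm{T(x)}_\infty\le\frac{5e}{Nm}\norm{r}_\infty\le C\delta_n.
\]
For large $n$, then, $T$ maps $D$ into itself. By Brouwer's theorem it has a fixed point $x$, and $\norm{x}_\infty\le C\delta_n$. At this point,
\[
r=L_{\omega(x)}x=B^\top\{\psi'(\eta+Bz+Bx)-\psi'(\eta+Bz)\}.
\]
By the definition of $r$, this says that $\theta^*+z+x$ solves \eqref{eq:lik}. Since $B\epsilon=0$, so does
\[
\hat\theta=\theta^*+z+x+(z_{2n}+x_{2n})\epsilon,
\]
whose last coordinate is zero. The bounds on $x$ and $z$ give \eqref{eq:exp} and \eqref{eq:rate}.

Finally, the log-likelihood has Hessian $-B^\top\operatorname{diag}\{\psi''(B\theta)\}B$, and by \eqref{eq:energy} the kernel of $B$ is spanned by $\epsilon$. The log-likelihood is thus strictly concave on the convex parameter space, where $\beta_n=0$. The stationary point $\hat\theta$ is its unique maximizer. \qed

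\subsubsection{Proof of Proposition \ref{pro:clt}}

Because $nM\delta_n=(M/m)^2\log n\ge1$, the hypothesis implies $\delta_n\to0$. Hence Proposition~\ref{pro:exp} applies, and $Nm\to\infty$.

Fix a unit vector $\xi\in\R^k$ and let $(c_u)_{u\in J}=S_J^{-1/2}\xi$. Put $c_{2n}=\sum_{u\in J}\epsilon_uc_u$, and put $c_u=0$ for all remaining $u$. The definition of $S$ gives
\[
\sum_{u=1}^{2n}\frac{c_u^2}{v_u}=\xi^\top\xi=1.
\]
In particular, $|c_u|\le v_u^{1/2}\le(nM)^{1/2}$ and $|c_u|/v_u\le(Nm)^{-1/2}$. By \eqref{eq:exp},
\[
\xi^\top S_J^{-1/2}(\hat\theta-\theta^*)_J=X+O_p\{k(nM)^{1/2}\delta_n\}=X+o_p(1),\qquad X=\sum_{u=1}^{2n}c_uz_u.
\]
The linear statistic $X$ has coefficients $c_i/v_i+c_{n+j}/v_{n+j}$, which are bounded by $\gamma=2(Nm)^{-1/2}\to0$. At most $k+1$ of the $c_u$ are nonzero, so
\[
\Var(X)=1+2\sum_{i\ne j}w_{i,j}\frac{c_i}{v_i}\frac{c_{n+j}}{v_{n+j}}=1+O\Big(\frac{k^2}{Nm}\Big)\to1.
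\]
By \eqref{eq:mgf}, $\E e^{\lambda X}\to e^{\lambda^2/2}$ for every real $\lambda$, and so $X\to N(0,1)$ in distribution. The Cram\'er--Wold device completes the proof. \qed

\end{document}
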